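\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Diffusion entropy of market activity. A necessary and sufficient condition for anomalous scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entropy $S(t)$ of the number of transactions in a time window $t$, when the activity consists of independent cycles whose length $\tau$ and size $x$ are coupled in an arbitrary way. Let $Z=x-\tau\av{x}/\av{\tau}$. Assuming only that $\av{x}$ and $\av{\tau\ln\tau}$ are finite, we prove for $1/2<\delta<1$ that $S(t)=\delta\ln t+O(1)$ if and only if the tail of $|Z|$ is of order $z^{-1/\delta}$. No power law or scaling form is presupposed. This follows from a formula for the whole entropy curve, which holds when its slope stays below one and can fail at slope one. We use the formula to determine when the rule of the most anomalous exponent is valid and to characterize the crossover to Poissonian behavior.
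\end{abstract}

\section{Overview}

Trades tend to gather in peaks separated by quiet periods. The diffusion entropy (DE) technique \cite{grigolini} measures this effect through the Shannon entropy $S(t)$ of the number of trades $y(t)$ in a window of length $t$, which is fitted to
\begin{equation}
S(t)\simeq A+\delta\ln t.
\label{fit}
\end{equation}
The fit is motivated by the hypothesis that $y(t)$, once centered and divided by $t^\delta$, has a fixed distribution.

Palatella, Perell\'o, Montero and Masoliver \cite{ppmm} found $\delta=0.90$ for US dollar - Deutsche mark futures. They modelled the activity by peaks whose distances $\tau$ and sizes $x$ have densities decaying as $\tau^{-\mu}$ and $x^{-\alpha-1}$. From an expansion of the Fourier-Laplace transform they obtained, for any coupling of $\tau$ and $x$, the rule of the most anomalous exponent \cite{note}
\begin{equation}
\delta=1/\min(\alpha,\mu-1).
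\label{rule}
\end{equation}
They attributed the measured slope to the distances, with $\mu\simeq2.1$ up to a Poissonian cutoff. The same rule was proposed for earthquakes \cite{mega,pavia}, where its interpretation was disputed \cite{helmstetter}.

Equation (\ref{rule}) leads from the tails to the entropy, but it is used in the opposite direction. That step needs a separate justification. Entropy counts the values that $y(t)$ is likely to take and ignores where they lie. A distribution spread over a sparse set of integers can therefore be much wider than $e^{S(t)}$, and its entropy need not reflect any tail exponent.

The rigorous results known to us that relate entropy to tails also go in the forward direction. For sums of independent lattice variables with finite variance, the entropy is known up to $o(1)$ \cite{gk}. For variables with a density, entropic convergence to stable laws was proved in \cite{bcg}. Local estimates for multivariate renewals, such as those of \cite{berger}, start from a domain of attraction.

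The closest converse is Kesten's Tauberian theorem \cite{kesten}. It concerns a symmetric random walk, and it deduces attraction to a stable law of index in $(1,2]$ from regular variation of the expected number of visits to an interval. There are also inverse theorems for slowly growing convolution powers, stated in terms of $\ell^2$ norms \cite{tao} or of entropy \cite{blachar}. Their conclusions concern algebraic structure, not a tail exponent. None of these works treats the converse problem for the entropy of a coupled counting process.

In this work we solve that problem. The relevant variable is the excess of trades in one cycle,
\begin{equation}
Z=x-\bar\xi\tau,\qquad\bar\xi=\av{x}/\av{\tau}.
\label{Z}
\end{equation}
We will prove that, for $1/2<\delta<1$,
\begin{align}
S(t)=\delta\ln t+O(1)\quad&\Longleftrightarrow\quad\Prob(|Z|>z)\asymp z^{-1/\delta},\label{iff1}\\
\frac{S(t)}{\ln t}\to\delta\quad&\Longleftrightarrow\quad\frac{\ln\Prob(|Z|>z)}{\ln z}\to-\frac1\delta.\label{iff2}
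\end{align}
Here $\asymp$ means that the ratio of the two sides lies between two positive constants, for large $z$ when no range is given. We assume no symmetry, no regularity of the tails and no particular shape of the peaks. Both equivalences come from a single estimate whose constants are uniform in the distribution, so that it also covers truncated power laws.

Three ingredients of the proof are classical: the scale function of Klass \cite{klass}, the subadditivity of the square root of a negative definite function \cite{berg}, and Hal\'asz's idea of studying sums of level sets of a characteristic function \cite{halasz}. We will show that the entropy measures the size of such level sets. If these sets were far from being intervals, their size would force a slope equal to one over a long range of times. A smaller slope excludes this, and the tail can then be recovered.

Section 2 states and proves the general estimate. Section 3 applies it to pure power laws, to coupled peaks and to Poissonian cutoffs, and shows that the restriction on the slope is necessary.

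\section{Diffusion entropy analysis}

Let $\xi_i$ be the number of trades in the $i$-th second. We suppose that the series is a concatenation of independent and identically distributed cycles. A cycle lasts $\tau\ge1$ seconds and contains $x\ge0$ trades, arranged in any manner. It may be, for instance, a peak together with the quiet period that follows it. We take the stationary version of the series. Thus the cycle containing a given second is chosen with weight proportional to $\tau$, and that second is uniformly placed in it.

We write $y(t)=\xi_1+\dots+\xi_t$ and $S(t)=H(y(t))$, where $H$ is the Shannon entropy. For real $t\ge1$ we set $S(t)=S(\lfloor t\rfloor)$. Our standing assumptions involve one constant $B\geq1$:
\begin{itemize}
\item[(A1)] $\av{\tau\ln\tau}\le B$ and $\av{x}\le B$.
\item[(A2)] The pair $(\tau,x)$ takes two linearly independent values $(\tau',x')$ and $(\tau'',x'')$, with entries at most $B$, each with probability at least $1/B$.
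\end{itemize}
For a single distribution, (A2) holds with some $B$ unless $Z$ vanishes identically. Note that $1\le\av{\tau}\le B+1$ and $\bar\xi\le B$.

Following \cite{klass}, we define a width $a(t)$ by
\begin{equation}
G(z)=\left\langle\min\left(\frac{Z^2}{z^2},\frac{|Z|}{z}\right)\right\rangle,\qquad t\,G(a(t))=1.
\label{G}
\end{equation}
The function $G$ decreases continuously from $\infty$ to $0$, so $a(t)$ is well defined.

\medskip\noindent{\bf Main result.} {\it Let $1/2\le\delta<1$. There are constants $C$ and $\epsilon_0>0$, depending only on $B$ and $\delta$, with the following property. Let $K\ge1$ and $0\le\epsilon\le\epsilon_0$. Suppose that at least one of the functions $\Phi=S$ and $\Phi=\ln a$ satisfies
\begin{equation}
\Phi(t')\le\Phi(t)+\delta\ln(t'/t)+K+\epsilon\ln t\qquad(t'\ge t\ge1).
\label{slope}
\end{equation}
Then}
\begin{equation}
|S(t)-\ln a(t)|\le C(K+\epsilon\ln t)\qquad(t\ge1).
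\label{main}
\end{equation}

The hypothesis is only an upper bound on the slope, and the curve need not be straight. The rest of this section is the proof. The letters $c$ and $C$ denote positive constants that depend only on $B$ and $\delta$ and may change from line to line.

We will use a few elementary properties of $G$. For $L\ge1$,
\begin{equation}
L^{-2}G(z)\le G(Lz)\le L^{-1}G(z),\qquad a(Lt)\le La(t).
\label{Gscale}
\end{equation}
By dominated convergence, $zG(z)\to0$ as $z\to\infty$. The values $Z'$ and $Z''$ of $Z$ at the two points of (A2) satisfy $|\tau''Z'-\tau'Z''|=|\tau''x'-\tau'x''|\ge1$, so one of them has modulus at least $1/(2B)$. Hence $c\le G(1)\le\av{|Z|}\le2B$. It follows that $c\le a(1)\le C$ and that $G(z)\ge cz^{-2}$ for $z\ge1$.

\subsection{The edges of the window}

Let $\Gamma_t=(\tau^*_t,x^*_t,r_t,w_t)$ list the length and the size of the cycle containing the second $t$, and the numbers of its seconds and of its trades that come after $t$. The law of $\Gamma_t$ does not depend on $t$.

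Any nonnegative integer variable $V$ satisfies $H(V)\le2\av{\ln(1+V)}+C$, by Gibbs' inequality with weights proportional to $(1+v)^{-2}$. Since $\tau\ln(1+x)\le\tau\ln\tau+1+x$, assumption (A1) bounds the logarithmic moments of $\tau_t^*$ and $x_t^*$. Also $r_t<\tau^*_t$ and $w_t\le x_t^*$. Therefore
\begin{equation}
\av{\ln(1+r_t)}+\av{\ln(1+w_t)}\le C,\qquad H(\Gamma_t)\le C.
\label{edge}
\end{equation}

Let $T_n$ and $X_n$ be the total length and size of the first $n$ cycles after the one containing the second $0$. They form a random walk independent of $\Gamma_0$. For integer $t$, the stopping time $\nu=\nu_t=\min\{n\ge0:r_0+T_n\ge t\}$ satisfies $\nu\le t$ and
\begin{equation}
T_\nu=t+r_t-r_0,\qquad X_\nu=y(t)+w_t-w_0.
\label{TX}
\end{equation}
By Eq.~(\ref{edge}) we have $H(T_\nu)\le C$, and so
\begin{equation}
S(t)\le H(X_\nu)+C\le H(X_\nu|T_\nu)+C.
\label{cond}
\end{equation}

The entropy is also increasing up to a constant. For integers $s\le t$, write $y(t)+w_t=[y(s)+w_s]+X'$. The term $X'$ is a function of $r_s$ and of the cycles after the one containing $s$. The two terms are thus independent given $r_s$, and $H(y(t)+w_t)\ge H(y(s)+w_s|r_s)$. Using Eq.~(\ref{edge}) again,
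\begin{equation}
S(s)\le S(t)+C\qquad(s\le t).
\label{mono}
\end{equation}

\subsection{A norm on the frequencies}

Let $\rho(\theta,\omega)=\av{e^{i(\theta\tau+\omega x)}}$. The function $|1-\rho|^{1/2}$ is subadditive on the plane. To see this, average the identity $1-\zeta\zeta'=(1-\zeta)+(1-\zeta')-(1-\zeta)(1-\zeta')$ for two random phases. Then apply the Cauchy-Schwarz inequality to the last term, with $\av{|1-\zeta|^2}\le2|1-\av{\zeta}|$. We define
\begin{equation}
\mathcal N(\theta,\omega)=|1-\rho(\theta,\omega)|^{1/2}+|\theta|+|\omega|,\qquad\|\omega\|=\min_\theta\mathcal N(\theta,\omega).
\end{equation}
The function $\|\omega\|$ is even, subadditive and at least $|\omega|$. It tends to zero at the origin, so it is continuous. We set
\begin{equation}
\begin{gathered}
A_\sigma=\{\omega\in\mathbb R:\|\omega\|\le\sigma\},\qquad R_\sigma=\max A_\sigma,\qquad M(r)=\max_{|\omega|\le r}\|\omega\|,\\
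m(\sigma)=\mbox{Lebesgue measure of }A_\sigma.
\end{gathered}
\end{equation}
Thus $m(\sigma)\le2R_\sigma\le2\sigma$ and $\|R_\sigma\|=\sigma$. We need four facts about these objects.

\medskip\noindent{\it (i) Behavior near the origin.} There is $\eta>0$, depending only on $B$, such that on the square $|\theta|,|\omega|\le\eta$
\begin{align}
\mathcal N(\theta,\omega)&\le C|1-\rho(\theta,\omega)|^{1/2},\label{sq1}\\
|\theta-\theta'|&\le2|1-\rho(\theta,\omega)|+2|1-\rho(\theta',\omega)|.\label{sq2}
\end{align}
Indeed, for $2B\eta\le1$ the two points of (A2) give
$$
\mathrm{Re}(1-\rho)\ge c(\theta\tau'+\omega x')^2+c(\theta\tau''+\omega x'')^2\ge c(\theta^2+\omega^2),
$$
which proves Eq.~(\ref{sq1}). Next, separating $\tau>L$ from $\tau\le L$,
$$
\av{\tau[1-\cos(\theta\tau+\omega x)]}\le2B/\ln L+L\eta(2B+1).
$$
This is at most $1/2$ if we first take $L$ large and then $\eta$ small. Hence $\partial_\theta\,\mathrm{Im}\,\rho\ge1/2$ on the square, which proves Eq.~(\ref{sq2}).

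\medskip\noindent{\it (ii) Area of the level sets.} For all $\sigma>0$,
\begin{equation}
\mathrm{Area}\{(\theta,\omega)\in[-\pi,\pi]^2:|1-\rho|\le\sigma^2\}\le C\sigma^2m(C\sigma).
\label{area}
\end{equation}
To prove it, cover $[-\pi,\pi]^2$ by $C$ squares of side $\eta$. In each square that meets the set, subtract one point of the set from all the others. By subadditivity, the result lies in the square of (i) and satisfies $|1-\rho|\le4\sigma^2$. There $\omega\in A_{C\sigma}$ by Eq.~(\ref{sq1}). For each $\omega$, Eq.~(\ref{sq2}) confines $\theta$ to an interval of length $16\sigma^2$.

\medskip\noindent{\it (iii) Sparse level sets grow quadratically.} Let $L=M(R_\sigma)/\sigma\ge1$. Then
\begin{equation}
m(4L\sigma)\ge(L/3)^2\,m(\sigma).
\label{quad}
\end{equation}
Put $R=R_\sigma$ and $n=\lfloor L/3\rfloor$. By continuity there are $\omega_0,\dots,\omega_n\in[0,R]$ with $\|\omega_j\|=3j\sigma$. On $A_\sigma+\omega_j$ the norm differs from $3j\sigma$ by at most $\sigma$, so these sets are disjoint. They all lie in $[-R,2R]$. Consequently the $(n+1)^2$ sets
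$$
A_\sigma+\omega_j+4lR,\qquad0\le j,l\le n,
$$
are disjoint as well. The norm on them is at most $\sigma+3n\sigma+4n\sigma\le4L\sigma$, and Eq.~(\ref{quad}) follows.

\medskip\noindent{\it (iv) Relation with the tail of $Z$.} For $z\ge1$,
\begin{equation}
c\,M(1/z)^2\le G(z)\le C\sum_{j\ge0}(j+1)2^jM(2^{-j}/z)^2.
\label{MG}
\end{equation}
Let $|\omega|\le1/z$. Since $\av{Z}=0$,
\begin{equation}
|1-\rho(-\bar\xi\omega,\omega)|=|\av{e^{i\omega Z}-1-i\omega Z}|\le2G(z).
\label{rhoG}
\end{equation}
Together with $z^{-2}\le CG(z)$, this gives the first inequality.

For the second, write $M_j=M(2^{-j}/z)$. We first show that
\begin{equation}
\av{\min(Z^2/z^2,1)}\le C\sum_{j\ge0}2^jM_j^2.
\label{trunc}
\end{equation}
This is trivial if $2M_0>\eta$, so suppose that $2M_0\le\eta$. Let $\omega_j=2^{-j}\omega$, and let $\theta_j$ minimize $\mathcal N(\cdot,\omega_j)$. We have $\mathcal N(\theta_j,\omega_j)\le M_j$ and $\mathcal N(2\theta_{j+1},\omega_j)\le2M_j$. Both points lie in the square of (i), and Eq.~(\ref{sq2}) gives $|\theta_j-2\theta_{j+1}|\le10M_j^2$.

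For large $j$, Eqs.~(\ref{sq2}) and (\ref{rhoG}) also give $|\theta_j+\bar\xi\omega_j|\le CG(2^jz)=o(2^{-j})$. Hence $2^j\theta_j\to-\bar\xi\omega$, and a telescopic sum yields $|\theta_0+\bar\xi\omega|\le10\sum_j2^jM_j^2$. Since $|\partial_\theta\rho|\le\av{\tau}$,
$$
\av{1-\cos\omega Z}\le|1-\rho(-\bar\xi\omega,\omega)|\le M_0^2+10\av{\tau}\sum_j2^jM_j^2.
$$
We average over $0\le\omega\le1/z$ and use $1-(\sin s)/s\ge\min(s^2,1)/7$. This proves Eq.~(\ref{trunc}).

Finally, $\min(s^2,s)\le\sum_{l\ge0}2^{l+1}\min(4^{-l}s^2,1)$ for $s\ge0$. Applying Eq.~(\ref{trunc}) at each $2^lz$ and summing over $l$ completes the proof of Eq.~(\ref{MG}).

\subsection{Upper and lower bounds for the entropy}

We now pass to the logarithmic time $u=\ln t\ge0$ and define
\begin{equation}
f(u)=-\ln m(e^{-u/2}).
\end{equation}
This function is nondecreasing and left continuous. The first inequality of Eq.~(\ref{MG}), taken at $z=Ca(e^u)$, shows that $A_{e^{-u/2}}$ contains $[-1/z,1/z]$. Therefore
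\begin{equation}
u/2-\ln2\le f(u)\le\ln a(e^u)+C\le u+C.
\label{fbounds}
\end{equation}

\medskip\noindent{\it Upper bound.} Let $u\ge\ln t$ and $D\ge0$. Suppose that $f(u)\le b$ and that $f(u+v)\le b+D+v$ for all $v\ge0$. We claim that
\begin{equation}
S(t)\le b+2te^{-u}D+C.
\label{upper}
\end{equation}
We may take $t$ to be an integer. Summing the increments of $e^{i(\theta T_n+\omega X_n)}$ up to the stopping time $\nu\le t$, we get
$$
\left|\av{e^{i(\theta T_\nu+\omega X_\nu)}}-1\right|=\Big|(\rho-1)\sum_{n<t}\av{1_{\{\nu>n\}}e^{i(\theta T_n+\omega X_n)}}\Big|\le t|1-\rho|.
$$
Let $\theta(\omega)$ be the smallest minimizer of $\mathcal N(\cdot,\omega)$, which is a measurable function. For $\sigma_j^2=e^{-u-j}$ and integers $T,X$, put
$$
g_j(T,X)=\frac1{m(\sigma_j)}\int_{A_{\sigma_j}}e^{i(\theta(\omega)T+\omega X)}d\omega.
$$
Then $|g_j|\le1$ and $\av{1-\mathrm{Re}\,g_j(T_\nu,X_\nu)}\le t\sigma_j^2$. Let $J$ be the first $j\ge0$ for which $\mathrm{Re}\,g_j(T_\nu,X_\nu)\ge1/2$. Markov's inequality gives $\Prob(J>j)\le2te^{-u-j}$, so $\av{J}$ and $H(J)$ are at most $C$.

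Since $A_{\sigma_j}\subset[-1,1]$, Parseval's identity gives $\sum_X|g_j(T,X)|^2=2\pi/m(\sigma_j)$ for every $T$. Once $T_\nu$ and $J$ are known, $X_\nu$ therefore has at most $8\pi e^{f(u+J)}$ possible values. Hence
$$
H(X_\nu|T_\nu)\le H(J)+\ln8\pi+\av{f(u+J)}\le b+D\,\Prob(J>0)+C.
$$
With Eq.~(\ref{cond}) this proves Eq.~(\ref{upper}).

By Eqs.~(\ref{Gscale}) and (\ref{fbounds}) we may always take $u=\ln t$, $b=\ln a(t)+C$ and $D=0$. Thus, with no condition on the slope,
\begin{equation}
S(t)\le\ln a(t)+C.
\label{easy}
\end{equation}

\medskip\noindent{\it Lower bound.} Fix an integer $\kappa\ge2$, depending only on $\delta$, such that $\delta'=\delta/(1-\delta/\kappa)<1$. We claim that
\begin{equation}
S(e^u)\ge F(u)-C,\qquad F(u)=\min_{0\le u'\le u}\,[f(u')+\kappa(u-u')].
\label{lower}
\end{equation}
The minimum is attained because $f$ is lower semicontinuous. Note that $F\le f$ and $F(u+v)\le F(u)+\kappa v$ for $v\geq0$. It therefore suffices to consider integer $t=e^u$.

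For an integer $N\ge1$, let $q_N$ be the law of $(T_n,X_n)$ when $n$ is drawn independently with the negative binomial weights
$$
\binom{n+\kappa-1}{\kappa-1}\frac{N^n}{(N+1)^{n+\kappa}}.
$$
These weights are at least $c/N$ for $N-1\le n\le2N$. The Fourier transform of $q_N$ is $[1+N(1-\rho)]^{-\kappa}$. As $\mathrm{Re}(1-\rho)\ge0$, its modulus is at most $\max(1,N|1-\rho|)^{-\kappa}$.

For $j\ge0$, the area of $\{|1-\rho|\le e^j/N\}$ is at most $C(e^j/N)\,e^{\kappa j-F(\ln N)}$. This follows from Eq.~(\ref{area}) and the definition of $F$ when the argument of $m$ in that equation is at most one. Otherwise $\ln N\le j+C$, and the trivial bound $4\pi^2$ suffices. Parseval's identity now gives
\begin{equation}
\sum_vq_N(v)^2\le C\sum_{j\ge0}e^{-2\kappa j}\,\frac{e^j}{N}\,e^{\kappa j-F(\ln N)}\le\frac CN\,e^{-F(\ln N)}.
\label{collision}
\end{equation}

Next draw $s$ uniformly from $\{1,\dots,t\}$, independently of the series, and let $\nu=\nu_s$. Put $V=(T_{\nu-1},X_{\nu-1})$ if $\nu\ge1$, and give $V$ a separate symbol if $\nu=0$. By Eq.~(\ref{TX}), $V$ is a function of $s$, $y(s)$, $\Gamma_0$ and $\Gamma_s$. Equations (\ref{edge}) and (\ref{mono}) then yield
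\begin{equation}
H(V)\le\ln t+H(y(s)|s)+C\le\ln t+S(t)+C.
\label{HV}
\end{equation}
The number of values of $s$ with $\nu_s=n+1$ is at most the length of cycle $n+1$, which is independent of $(T_n,X_n)$. Hence
$$
\Prob(\nu=n+1,V=v)\le\frac{\av{\tau}}t\,\Prob\big((T_n,X_n)=v\big).
$$
Let $N$ run over the powers of two not exceeding $t$, and set $p_N=\Prob(N\le\nu<2N)$. Summing over $n$, we find $p_N\le CN/t$ and
$$
\Prob(N\le\nu<2N,V=v)\le C(N/t)\,q_N(v).
$$
The entropy of any law $q$ is at least $-\ln\sum q^2$. By Eq.~(\ref{collision}), the entropy of $V$ conditioned on $N\le\nu<2N$ is therefore at least
$$
\ln t+F(\ln t)-(\kappa+1)\ln\frac tN-2\ln\frac{CN}{tp_N}-C.
$$
We multiply by $p_N$ and sum over $N$. The two error terms have bounded sums:
$$
\sum_Np_N\ln\frac tN\le C\sum_N\frac Nt\ln\frac tN\le C,\qquad\sum_Np_N\ln\frac{CN}{tp_N}\le\sum_N\frac{CN}t\le C.
$$
The missing probability is $\Prob(\nu=0)\le\av{\min(1,r_0/t)}$. This is at most $C/\ln(1+t)$, by Eq.~(\ref{edge}) and the concavity of the logarithm. Since $\ln t+F(\ln t)\le2\ln t+C$, it costs only a constant.

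We conclude that $H(V)\ge\ln t+F(\ln t)-C$. Comparison with Eq.~(\ref{HV}) proves Eq.~(\ref{lower}).

\subsection{From the entropy to the tail}

Suppose that $S$ satisfies Eq.~(\ref{slope}), and write $E(u)=K+\epsilon u$. In view of Eq.~(\ref{easy}), we only need a lower bound for $S$. We proceed in three steps.

\medskip\noindent{\it Step 1: $f$ inherits the bound on the slope.} Fix $u$, abbreviate $E=E(u)$, and let $u_0\le u$ attain the minimum that defines $F(u)$. Then
\begin{equation}
f(u')\ge f(u_0)-\kappa(u_0-u')\qquad(0\le u'\le u_0).
\label{contact}
\end{equation}
For $v\ge0$, put $\Delta=f(u_0+v)-f(u_0)$ and $u_1=u_0+v+\Delta/\kappa$. We have $F(u_1)\ge f(u_0)+\Delta$. Indeed, in the minimum defining $F(u_1)$:
\begin{itemize}
\item if $u'\ge u_0+v$, then $f(u')\ge f(u_0)+\Delta$;
\item if $u_0\le u'<u_0+v$, then $f(u')\ge f(u_0)$ and $\kappa(u_1-u')\ge\Delta$;
\item if $u'<u_0$, Eq.~(\ref{contact}) reduces the matter to $u'=u_0$.
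\end{itemize}
Equations (\ref{lower}) and (\ref{slope}) thus give
$$
f(u_0)+\Delta-C\le S(e^{u_1})\le S(e^{u_0})+\delta(v+\Delta/\kappa)+E.
$$
Let $D_0=\max\{0,S(e^{u_0})-f(u_0)\}$, which is finite. As $\delta/\kappa\le1/2$, we obtain
\begin{equation}
f(u_0+v)-f(u_0)\le\delta'v+2(D_0+E+C)\qquad(v\ge0).
\label{boot}
\end{equation}

We now bound $D_0$. If $u_0<\ln8$, then $D_0\le C$ by Eqs.~(\ref{fbounds}) and (\ref{easy}). Otherwise Eq.~(\ref{boot}) allows us to apply Eq.~(\ref{upper}) with $u_0$ in place of $u$, $t=e^{u_0}/8$, $b=f(u_0)$ and $D=2(D_0+E+C)$. Together with Eq.~(\ref{slope}), this gives
$$
S(e^{u_0})\le S(e^{u_0}/8)+\ln8+E\le f(u_0)+D_0/2+CE.
$$
In both cases $D_0\le CE$.

By the choice of $u_0$ and Eq.~(\ref{boot}),
$$
\kappa(u-u_0)\le f(u)-f(u_0)\le\delta'(u-u_0)+CE,
$$
so that $u-u_0\le CE$. We may therefore replace $u_0$ by $u$ in Eq.~(\ref{boot}) at a cost $CE$. Moreover $F(u)\ge f(u_0)\ge f(u)-CE$. We have shown that, for all $u,v\ge0$,
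\begin{align}
f(u+v)&\le f(u)+\delta'v+C_1E(u),\label{fslope}\\
S(e^u)&\ge f(u)-CE(u).\label{Sf}
\end{align}

\medskip\noindent{\it Step 2: the level sets are not sparse.} Let $\sigma=e^{-u/2}$, $L=M(R_\sigma)/\sigma$ and $\sigma'=\min(4L\sigma,1)$. Since $L\sigma\le M(1)\le C$ and $m(1)\ge c$, we have $m(4L\sigma)\le Cm(\sigma')$. Equation (\ref{fslope}), applied between the times that correspond to $\sigma'$ and $\sigma$, gives
$$
m(4L\sigma)\le e^{CE(u)}(4L)^{2\delta'}m(\sigma).
$$
On the other hand, Eq.~(\ref{quad}) bounds the left side from below by $(L/3)^2m(\sigma)$. Because $2\delta'<2$, it follows that $L\le e^{CE(u)}$. Recalling that $R_\sigma\ge m(\sigma)/2$, we arrive at
\begin{equation}
M\big(e^{-f(u)}/2\big)^2\le e^{C_2E(u)-u}\qquad(u\ge0).
\label{Mf}
\end{equation}

\medskip\noindent{\it Step 3: the tail.} Fix $u$ and let $z=2e^{f(u)+C_1E(u)}\ge1$. For $v_j=(j\ln2)/\delta'$, Eq.~(\ref{fslope}) shows that $2e^{f(u+v_j)}\le2^jz$. We use Eq.~(\ref{Mf}) at $u+v_j$ and get
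$$
M(2^{-j}/z)^2\le e^{C_2E(u)-u}\,2^{-j(1-C_2\epsilon)/\delta'}.
$$
Choose $\epsilon_0$ so that $1-C_2\epsilon_0>\delta'$. The series in Eq.~(\ref{MG}) then converges, and $G(z)\le e^{CE(u)-u}$. By Eq.~(\ref{Gscale}), $a(e^u)\le e^{CE(u)}z$. Hence
$$
\ln a(e^u)\le f(u)+CE(u)\le S(e^u)+CE(u),
$$
where the last inequality is Eq.~(\ref{Sf}). This proves Eq.~(\ref{main}) when $\Phi=S$.

\subsection{From the tail to the entropy}

Suppose now that $\ln a$ satisfies Eq.~(\ref{slope}). Fix $t=e^u$ and $z_0=\max(1,a(1))$. We denote by $\Lambda$ any factor of the form $e^{CE(u)}$. In terms of $G$, the hypothesis implies
\begin{equation}
G(Lz)\le\Lambda L^{-1/\delta}G(z)\qquad(z_0\le z\le a(t),\ L\ge1).
\label{Gslope}
\end{equation}
By Eq.~(\ref{Gslope}) and the first inequality of Eq.~(\ref{MG}), the $j$-th term of the series in Eq.~(\ref{MG}) is at most $\Lambda(j+1)2^{-j(1/\delta-1)}G(z)$. For a suitable $I\le CE(u)$, the terms with $j>I$ thus contribute at most $G(z)/2$ to the right side. In the other terms we use $M(2^{-j}/z)\le M(1/z)$. The result is
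\begin{equation}
G(z)\le\Lambda M(1/z)^2\qquad(z_0\le z\le a(t)).
\label{GM}
\end{equation}

Let $\sigma=t^{-1/2}$, $R=R_\sigma$ and $z=1/R\ge1$. We claim that $a(t)\le\Lambda z$. In proving this we may assume $z<a(t)$. Let $L=e^{C_3E(u)}$, with $C_3$ to be chosen large.

If $z/L<z_0$, then $\sigma\ge R>1/(Lz_0)$, so $t\le\Lambda$. Hence $a(t)\le ta(1)\le\Lambda z$.

If $z/L\ge z_0$, then Eqs.~(\ref{MG}), (\ref{Gslope}) and (\ref{GM}) give
$$
M(R)^2\le CG(z)\le\Lambda L^{-1/\delta}M(LR)^2,
$$
with $\Lambda$ independent of $C_3$. For large $C_3$ the right side is at most $M(LR)^2/4$. Subadditivity gives $M(LR)\le M(R)+L\|R\|=M(R)+L\sigma$. Hence $M(R)\le L\sigma$, and Eq.~(\ref{GM}) yields $G(z)\le\Lambda/t$. By Eq.~(\ref{Gscale}) we have $a(t)\le\Lambda z$ in this case too.

Since $m(\sigma)\le2R$, the claim shows that $f(u)\ge\ln a(e^u)-CE(u)$ for all $u$. The function $\ln a(e^u)$ has slope at most $1\le\kappa$, so the same bound holds for $F(u)$. Equations (\ref{lower}) and (\ref{easy}) now give Eq.~(\ref{main}). The proof of the main result is complete.

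\section{Power law, coupled and truncated models}

We now translate Eq.~(\ref{main}) into statements about $Q(z)=\Prob(|Z|>z)$. We put $\gamma=1/\delta$ and use the two relations
\begin{gather}
Q(z)\le G(z)=\frac2{z^2}\int_0^zsQ(s)\,ds+\frac1z\int_z^\infty Q(s)\,ds,\label{GQ1}\\
G(z)\le L^{-2}G(z/L)+LQ(z/L)+LG(Lz)\qquad(L\ge1).\label{GQ2}
\end{gather}
The second follows by splitting the average in Eq.~(\ref{G}) at $|Z|=z/L$ and at $|Z|=Lz$. When we deal with a single distribution, the constants may depend on it.

\subsection{Pure power laws}

Let $1/2<\delta<1$. If either $S(t)$ or $\ln a(t)$ equals $\delta\ln t+O(1)$, the main result with $\epsilon=0$ shows that the other does too. For $a$, this is equivalent to $G(z)\asymp z^{-\gamma}$.

If $Q(z)\asymp z^{-\gamma}$, then $G(z)\asymp z^{-\gamma}$ by Eq.~(\ref{GQ1}). Conversely, suppose that $G(z)\asymp z^{-\gamma}$. The first and last terms on the right of Eq.~(\ref{GQ2}) are of order $L^{\gamma-2}z^{-\gamma}$ and $L^{1-\gamma}z^{-\gamma}$. For a large fixed $L$ they add up to less than $G(z)/2$, so that $Q(z/L)\ge cz^{-\gamma}$. Since $Q\le G$, this proves Eq.~(\ref{iff1}).

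Suppose next that one of $S(t)/\ln t$ and $\ln a(t)/\ln t$ tends to $\delta$. The corresponding function satisfies Eq.~(\ref{slope}) with the fixed slope $(1+\delta)/2$, for every small $\epsilon>0$ and some $K=K(\epsilon)$. The constant in Eq.~(\ref{main}) does not depend on $\epsilon$, so the other ratio tends to $\delta$ as well. For $a$, this means $G(z)=z^{-\gamma+o(1)}$.

By Eq.~(\ref{GQ1}), this last property follows from $Q(z)=z^{-\gamma+o(1)}$. For the converse we take $L=z^h$ in Eq.~(\ref{GQ2}), with $0<h<1$. We obtain $Q(z^{1-h})\ge z^{-\gamma-h+o(1)}$, and we let $h\to0$. This proves Eq.~(\ref{iff2}).

The main result also settles the normal case. As $z^2G(z)$ increases to $\av{Z^2}$, we have $S(t)=\frac12\ln t+O(1)$ if and only if $\av{Z^2}<\infty$. Similarly, $Q(z)\le G(z)\le\av{|Z|^p}z^{-p}$ for $1\le p\le2$. Hence $S(t)/\ln t\to1/2$ if and only if $|Z|$ has finite moments of all orders below two.

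A weak form of the scaling hypothesis behind Eq.~(\ref{fit}) now becomes a consequence. {\it If $S(t)=\delta\ln t+O(1)$ with $1/2\le\delta<1$, the variables $[y(t)-\bar\xi t]/t^\delta$ are tight, and each of their limit laws has a density.}

To see this, note that by Eq.~(\ref{TX})
$$
y(t)-\bar\xi t=(X_\nu-\bar\xi T_\nu)+w_0-w_t+\bar\xi(r_t-r_0).
$$
The first term is a stopped sum of copies of $Z$. We split each copy at $|Z|=a(t)$ and center the two parts. Wald's identities, in second moment for the small part and in first moment for the large one, give $\av{|X_\nu-\bar\xi T_\nu|}\le3a(t)$.

Let $Y=[y(t)+U-\bar\xi t]/t^\delta$, with $U$ independent and uniform on $(0,1)$. By Eq.~(\ref{edge}), $\av{\ln(1+|Y|)}$ is bounded, which gives tightness. The differential entropy of $Y$ is $S(t)-\delta\ln t=O(1)$. Its relative entropy with respect to the density $\frac12(1+|s|)^{-2}$ is therefore bounded. Relative entropy is lower semicontinuous, so the limit laws are absolutely continuous.

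\subsection{Coupled sizes and distances}

Assume that $\Prob(\tau>s)\asymp s^{1-\mu}$ and $\Prob(x>s)\asymp s^{-\alpha}$, with $1<\min(\alpha,\mu-1)<2$.

If $\alpha\ne\mu-1$, the lighter tail is negligible in $Z=x-\bar\xi\tau$ for every coupling. Thus $Q(z)\asymp z^{-\min(\alpha,\mu-1)}$. The same holds for equal exponents when $x$ and $\tau$ are independent, as one sees by keeping one of them in a bounded range. In these cases Eq.~(\ref{iff1}) proves the rule (\ref{rule}), with a bounded error in the entropy and for peaks of any duration.

The rule does not extend to coupled peaks with $\alpha=\mu-1$. This case is natural when the size of a cycle grows in proportion to its length. The two large values can then cancel in $Z$, and {\it with the marginal laws held fixed, every $\delta\in[1/2,1/\alpha]$ can occur.}

To construct the couplings, take a law $\phi(n)\asymp n^{-\alpha-1}$ on $n\ge1$, with $1<\alpha<2$. For $\delta>1/2$, divide the positive integers into blocks $[n_j,n_{j+1})$, where
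$$
n_1=1,\qquad n_{j+1}=n_j+\lceil n_j^{\alpha\delta}\rceil+1\le3n_j.
$$
Choose a block with its probability under $\phi$. Then draw $\tau$ and $x$ independently from $\phi$ conditioned on that block. Both have the law $\phi$, so $Z=x-\tau$.

On each block $\phi$ is uniform up to a constant factor. If the block has length $\ell$, then $|Z|<\ell$, and $|Z|\ge\ell/4$ with probability at least $c$. Since $\ell\asymp\tau^{\alpha\delta}$, we get $Q(z)\asymp z^{-1/\delta}$, and hence $S(t)=\delta\ln t+O(1)$. Blocks of length two give $\delta=1/2$. No exponent outside $[1/2,1/\alpha]$ is possible, by Eqs.~(\ref{fbounds}), (\ref{easy}) and (\ref{lower}).

The entropy alone therefore cannot tell sizes from distances. It can do so once the sizes are controlled. Suppose that $1/2<\delta<1$ and $\av{x^p}<\infty$ for some $p>1/\delta$, as happens if the size of each peak is capped. Then $\Prob(x>s)=o(s^{-1/\delta})$, and Eq.~(\ref{iff1}) becomes
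\begin{equation}
S(t)=\delta\ln t+O(1)\quad\Longleftrightarrow\quad\Prob(\tau>s)\asymp s^{-1/\delta}.
\label{waiting}
\end{equation}
This is a rigorous version of the idea behind the filtering test of \cite{ppmm}. For $\delta=0.90$ it gives $\mu=1+1/\delta\simeq2.11$, and the power law is now a conclusion.

\subsection{Poissonian cutoffs}

The picture of \cite{ppmm} is an anomalous slope followed by a normal one. For a single distribution, a bounded error could hide the whole anomalous range. We therefore consider a family indexed by a cutoff $\lambda\ge1$, which satisfies (A1) and (A2) with a common $B$. In this subsection all constants are independent of $\lambda$.

Let $1/2<\delta<1$ and $t_P=\lambda^{1/\delta}$. {\it The law
\begin{equation}
S(t)=\delta\ln\min(t,t_P)+\tfrac12\ln\max(1,t/t_P)+O(1)\qquad(t\ge1)
\label{cross}
\end{equation}
holds if and only if there are constants $c,C>0$ such that}
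\begin{equation}
\begin{gathered}
Q(z)\le Cz^{-\gamma}\quad(z\ge1),\qquad Q(z)\ge cz^{-\gamma}\quad(1\le z\le c\lambda),\\
\av{Z^2}\le C\lambda^{2-\gamma}.
\end{gathered}
\label{crosstail}
\end{equation}

The curve in Eq.~(\ref{cross}) has slope at most $\delta$. By the main result, $S$ follows it if and only if $\ln a$ does. By Eq.~(\ref{Gscale}), this is equivalent to
\begin{equation}
G(z)\asymp\min(z^{-\gamma},\lambda^{2-\gamma}z^{-2})\qquad(z\ge1).
\label{crossG}
\end{equation}
Equation (\ref{crossG}) gives the two upper bounds in Eq.~(\ref{crosstail}), because $Q\le G$ and $z^2G(z)\to\av{Z^2}$. It gives the lower bound through Eq.~(\ref{GQ2}), with a large fixed $L$ and $L\le z\le\lambda$.

Conversely, assume Eq.~(\ref{crosstail}). The upper bound in Eq.~(\ref{crossG}) follows from Eq.~(\ref{GQ1}) and $G(z)\le\av{Z^2}/z^2$. The lower bound follows from $G\ge Q$ for $z\le c\lambda$. It extends to larger $z$ because $z^2G(z)$ is nondecreasing and $G(1)\ge c$.

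As an example, take $x=1$ and $\Prob(\tau=n)\propto n^{-\mu}e^{-n/\lambda}$, with $2<\mu<3$. Then Eq.~(\ref{crosstail}) holds with $\gamma=\mu-1$. The entropy thus changes slope at a time of order $\lambda^{\mu-1}$, later than the cutoff $\lambda$ of the waiting times.

\subsection{A model with slope one}

We finally show that the main result fails for $\delta=1$. Let $n\ge2$, $\tau=1$ and $x=\beta_1+n\beta_2$, where $\beta_1$ and $\beta_2$ are independent Bernoulli variables with means $1/2$ and $1/n$. Both assumptions hold with $B=4$. We have $y(t)=U+nV$, with $U$ and $V$ independent binomial variables.

For $t\le n^2$, the pair $(U,V)$ is determined by $y(t)$ and $\lfloor U/n\rfloor$. The latter has bounded variance, and hence bounded entropy. Therefore $S(t)=H(U)+H(V)+O(1)$.

For $t\ge n^2$, the unimodality of $U$ shows that each residue class modulo $n$ has probability at most $C/n$. Each value of $V$ has probability at most $C\sqrt{n/t}$. No value of $y(t)$ then has probability above $C/\sqrt{nt}$, while the variance of $y(t)$ is at most $2nt$.

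The entropy of a binomial variable with variance $\sigma^2$ is $\frac12\ln(1+\sigma^2)+O(1)$. Combining the two ranges we find, uniformly in $n$,
$$
S(t)=\tfrac12\ln t+\tfrac12\ln\big[1+\min(t,n^2)/n\big]+O(1).
$$
This satisfies Eq.~(\ref{slope}) with $\delta=1$, $\epsilon=0$ and $K$ independent of $n$. However, $|Z|\ge n/4$ with probability at least $1/n$, so $a(n)\ge n/4$. Hence $\ln a(n)-S(n)\ge\frac12\ln n-C$, which is unbounded.

\section{Conclusions}

We have proved that, for activity made of independent cycles, a diffusion entropy with slope bounded below one equals $\ln a(t)$ up to a bounded term. The width $a(t)$ depends only on the law of the excess $Z=x-\bar\xi\tau$. An anomalous exponent $1/2<\delta<1$ is therefore equivalent to a tail of index $1/\delta$ for $|Z|$, and a crossover to the normal slope is equivalent to a truncation of that tail. The rule of the most anomalous exponent holds when the two marginal exponents differ. When they coincide, the coupling can produce any slope between $1/2$ and the value given by the rule.

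These statements concern the exact entropy of the stationary process. We have analyzed no data, and a fit over a finite range does not by itself verify Eq.~(\ref{slope}). We do not claim that $S(t)-\delta\ln t$ converges, and waiting times with infinite mean lie outside our assumptions. Within these limits, the step from an entropy slope to a tail exponent, on which the interpretation of \cite{ppmm} rests, is justified throughout the range $1/2<\delta<1$.

\begin{thebibliography}{99}
\bibitem{note} We quote the rule as it is worded in the text of \cite{ppmm}. In the displayed formula of the preprint the two cases are interchanged, and equal exponents are not listed.
\end{thebibliography}

\end{document}
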